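# The high-SNR capacity of underspread multipath fading channels, and a sharp threshold at spread 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noncoherent Rayleigh fading channel with $L\ge2$ paths and Doppler bandwidth $\lambda<1$ has spread $\Delta=L\lambda$. Counting unknown channel parameters suggests that its capacity pre-log is $\max(1-\Delta,0)$. We prove that this is correct if and only if $\Delta\le1/2$. Above $1/2$ the pre-log is strictly larger, and it stays positive however overspread the channel is. The converse holds for non-Gaussian and correlated paths, and for square antenna arrays. In particular, it shows that the Etkin–Tse lower bound is the exact pre-log of square stationary MIMO channels of small Doppler bandwidth.

## 1. Problem and results

Consider the channel with $M$ antennas at each end,
$$
Y_k=\sqrt P\sum_{\ell=0}^{L-1}H_k^{(\ell)}X_{k-\ell}+Z_k,\qquad k\ge1 .
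$$
Here $X_k,Y_k\in\mathbb C^M$, and $X_k=0$ for $k\le0$. The noise is i.i.d. standard complex Gaussian. The fading is jointly stationary with finite second moments. Input, fading and noise are independent, and neither terminal knows the fading realization. As in Koch and Lapidoth [1],
$$
C(P)=\liminf_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),
$$
where the supremum is over inputs with $\mathbb E\|X_1^n\|^2\le n$. The *pre-log* is $\chi=\lim_{P\to\infty}C(P)/\log P$.

### Previous results

Koch and Lapidoth [1] treat path gains of finite differential entropy rate. With finitely many paths, capacity then grows only as $\log\log P$. Their hypothesis excludes bandlimited Doppler spectra, which are the standard model for motion at bounded speed. For such spectra the following was known.

- **One path.** For Gaussian fading with spectral density $f$, under a peak constraint, Lapidoth [2] proved $\chi=|\{f=0\}|$. This was extended to several transmit antennas in [3], and as a lower bound to non-Gaussian fading in [4].
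- **Several paths.** The lower bound $1-\Delta$ is standard. Kannu and Schniter [5] showed, in a block model, that $\max(1-\Delta,0)$ is optimal among continuously distributed inputs. Salim and Slock [6] found positive pre-logs for some mildly overspread channels. Continuous-time lower bounds are in [7]. I know of no earlier converse that matches $1-\Delta$ over all inputs.
- **Several antennas.** For $L=1$ and i.i.d. Gaussian gains, Etkin and Tse [8] proved the lower bound $M(1-M|\{f>0\}|)$. The exact pre-log is recorded as unknown in [9]. The exact results [10–13] concern independent fading blocks of fixed length.

### New results

Let $\mathcal A$ be the set of triples $a=(r,s,\ell)$ for which the scalar gain $H_a(k)=(H_k^{(\ell)})_{rs}$ is not identically zero, and let $D=|\mathcal A|$. With $N$ independent standard Gaussian noise, put
$$
R(P)=\lim_{n\to\infty}\frac1n I\big(H_1^n;\sqrt P\,H_1^n+N_1^n\big).
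$$
Up to $O(1)$, this is the rate needed to describe the fading to the accuracy of the noise. Spectral measures live on $\mathbb R/\mathbb Z$, and a nonzero mean counts as an atom at $0$.

**Theorem 1.** Suppose that $\mathbb E\log|\det H_1^{(0)}|>-\infty$, and that the spectral measure of each gain is carried by an open arc of length $1/(2D)$. Then, as $P\to\infty$,
$$
M\log P-R(P)-O(1)\ \le\ C(P)\ \le\ M\log P-R(P)+O\big((\log P)^{13/14}\big).
$$
The lower bound is achieved by i.i.d. inputs with $\|X_k\|\le1$.

The gains need not be Gaussian or independent, and their arcs may differ. For independent Rayleigh gains with spectral densities $f_a$, Szegő's formula gives $R(P)=\sum_a\int\log(1+Pf_a)$. This yields the following.

**Corollary 2.** Let the gains be independent Rayleigh processes of positive variance, each with a spectral density supported in an interval of length $\lambda$. Under either an average or a peak power constraint:

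1. If $M=1$ and $L\lambda\le1/2$, then $\chi=1-\sum_\ell|\{f_\ell>0\}|$.
2. If all gains have density $f$ and $M^2L\lambda\le1/2$, then $\chi=M(1-ML|\{f>0\}|)$. For $L=1$ this is the Etkin–Tse bound.

The constant $1/2$ in the first statement is sharp for every $L\ge2$.

**Theorem 3.** Let $M=1$ and $L\ge2$. Let the gains be independent Rayleigh processes whose densities are bounded away from zero on a common interval of length $\lambda<1$ and vanish elsewhere. If $\Delta=L\lambda>1/2$, then
$$
\liminf_{P\to\infty}\frac{C(P)}{\log P}\ \ge\ \max_{2\le j\le L}\frac{j\,(1-(j-1)\lambda)}{L+1}.
$$

Three choices of $j$ show what this means.

- $j=L$ gives $1-\Delta+(2\Delta-1)/(L+1)$, which exceeds $1-\Delta$.
- $j=2$ gives $2(1-\lambda)/(L+1)$, which is positive for every spread.
- For $\lambda<1/2$, the choice $j=\lceil1/(2\lambda)\rceil$ gives at least $1/(4(\Delta+\lambda))$.

Thus, for these spectra, **the pre-log equals $\max(1-\Delta,0)$ if and only if $\Delta\le1/2$.** I do not determine the exact pre-log for $\Delta>1/2$, and I do not claim that the bandwidth condition is sharp when $M>1$.

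### Idea of the converse

The difficulty is that a structured input can make part of the channel invisible, so that the receiver need not learn it. We give the receiver the difference $Q$ of two independent samples from the posterior law of the channel. If part of the channel is invisible, then $Q$ is large and nearly annihilates the input. This relation lowers the entropy of the output.

To use the relation, one must pay for describing $Q$ and a coarse version of the channel. A Toeplitz determinant inequality shows that the saving covers both costs up to spread $1/2$.

## 2. Entropy estimates and the lower bound in Theorem 1

Write $\Lambda=\log P$ and $\mathrm e(\theta)=e^{2\pi i\theta}$. Throughout, $P$ is large, and implied constants do not depend on $n$, $P$ or the input law. Discrete entropy is denoted by $\operatorname{Ent}$, and $[A]$ is the coordinatewise rounding of $A$ to Gaussian integers.

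All vectors below have $O(n)$ complex coordinates. Call a random vector $\xi$ *small* if
$$
\sum_i\mathbb E\log(1+|\xi_i|^2)=O(n).
$$
This holds if $\mathbb E\|\xi\|^2=O(n)$. Sums and coordinatewise products of small vectors are small, with no independence assumption.

For a scalar $z$ we have
$$
\operatorname{Ent}([z])\le\log(1+\mathbb E|z|^2)+O(1),\qquad
\operatorname{Ent}([z])\le2\,\mathbb E\log(1+|z|^2)+O(1). \tag{1}
$$
The first bound is the Gaussian maximum-entropy bound. The second is the cross-entropy against the lattice distribution proportional to $(1+|z|^2)^{-2}$. In particular, $\operatorname{Ent}([\xi])=O(n)$ for small $\xi$.

**Lemma 4.** Let $\xi$ be small and $\mathbb E\|A\|^2<\infty$.

(a) $\operatorname{Ent}([A+\xi])=\operatorname{Ent}([A])+O(n)$.

(b) If $Z$ is standard Gaussian and independent of $A$, then $h(A+Z)=\operatorname{Ent}([A])+O(n)$.

(c) If a matrix $\Phi$ of full row rank is a function of a random variable $S$, then $h(\Phi\xi\mid S)\le\mathbb E\log\det\Phi\Phi^*+O(n)$.

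*Proof.* (a) The integer vector $[A+\xi]-[A]$ is small.

(b) We have $h(A+Z)=\operatorname{Ent}([A])-\operatorname{Ent}([A]\mid A+Z)+h(A+Z\mid[A])$. The middle term is $O(n)$, as in (a). The last lies between $h(Z)$ and the Gaussian bound $O(n)$.

(c) Conditioning on $[\xi]$ costs $O(n)$. The vector $(\Phi\Phi^*)^{-1/2}\Phi\xi$ is then confined to a ball of radius $O(\sqrt n)$, which has volume $e^{O(n)}$. ∎

*Proof of the lower bound in Theorem 1.* Let the input coordinates be i.i.d. and uniform on the disc of radius $(ML)^{-1/2}$. We have
$$
I(X;Y)\ge I(X;Y\mid H)-I(H;Y\mid X).
$$
The channel matrix is block triangular, so
$$
I(X;Y\mid H)\ge h(X)+Mn\Lambda+n\,\mathbb E\log|\det H_1^{(0)}|^2-h(Z)=Mn\Lambda-O(n).
$$
Given $X$, the linear map from the gains to $HX$ is a contraction. Hence $Y$ is a degraded version of $\sqrt PH+N$, and $I(H;Y\mid X)\le I(H;\sqrt PH+N)$. ∎

## 3. Volume estimates

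In Sections 3 and 4, put
$$
K=\lceil\Lambda^{1/14}\rceil,\qquad n=2Dm\ge K^2 ,
$$
where $m$ is an integer. Functions on $\{1,\dots,n\}$ are extended periodically, and $\sum\log w$ means $\sum_{k=1}^n\log w(k)$.

### 3.1 Toeplitz determinants

A *band space* $V\subset\ell^2(\mathbb Z_n)$ is the span of $m$ consecutive characters $k\mapsto\mathrm e(jk/n)$. For $w>0$, let $T(w)$ be the compression to $V$ of multiplication by $w$. Its matrix in the character basis is the same for every band space. Put
$$
\tau(w)=\log\det T(w),\qquad B(w)=\{p\in V:\ |p(k)|^2<w(k)\text{ for all }k\}.
$$
The function $\tau$ is increasing in $w$.

**Lemma 5.**

(a) $\log\operatorname{vol}B(w)=-\tau(1/w)+O(n)$.

(b) $F(w):=\sum\log w+\tau(1/w)$ is the log-determinant of the compression of $w$ to $V^\perp$. For all positive $v,w$,
$$F(w)\le F(v)+\sum\log^+(w/v).$$

(c) If $w$ has only frequencies $|j|<m$, then
$$
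D\,\tau(w)-D\,\tau(1/w)\le\sum\log w .
$$

*Proof.* (a) The map $p\mapsto p/\sqrt w$ multiplies volume on $V$ by $\det T(1/w)$. It takes $B(w)$ onto a central section of the unit polydisc in $\mathbb C^n$. Sections and projections of the polydisc lie in balls of radius $\sqrt n$, so they have volume at most $e^{\pi n}$. By Brunn's theorem, the central section is the largest of the parallel sections. By Fubini, its volume is therefore at least $\pi^ne^{-\pi n}$.

(b) The first claim is Jacobi's identity for complementary minors. It shows that $F$ is increasing. Since $\tau(1/w)$ is decreasing,
$$F(w)\le F(\max(v,w))\le F(v)+\sum\log^+(w/v).$$

(c) Divide the frequencies into $2D$ consecutive blocks of size $m$. Let $\mathcal O$ and $\mathcal E$ be the unions of the odd and of the even blocks. Let $\mathsf W$ be multiplication by $w$, written in the character basis. It does not couple distinct odd blocks. Jacobi's identity and Fischer's inequality give
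$$
(\det T(w))^D=\det\mathsf W_{\mathcal O}=\det\mathsf W\cdot\det(\mathsf W^{-1})_{\mathcal E}\le\det\mathsf W\cdot(\det T(1/w))^D.\qquad∎
$$

Part (c) is the source of the threshold $1/2$.

### 3.2 One bandlimited function

Define the *envelope* of $q\in V$ by
$$
w_q(k)=\max_{j\in\mathbb Z}e^{-K^{10}|j|}\big(1+|q(k+j)|^2\big).
$$
It is the least majorant of $1+|q|^2$ whose logarithm is $K^{10}$-Lipschitz. It satisfies $\sum_kw_q(k)\le3(n+\|q\|^2)$. Also,
$$
q\in\bar q+\tfrac12B(w_{\bar q})\quad\Longrightarrow\quad\tfrac14w_{\bar q}\le w_q\le\tfrac94w_{\bar q}. \tag{2}
$$
Indeed, $\sqrt{1+|q|^2}$ and $\sqrt{1+|\bar q|^2}$ differ by at most $\frac12\sqrt{w_{\bar q}}$. Taking the weighted maxima, so do $\sqrt{w_q}$ and $\sqrt{w_{\bar q}}$.

We will use the elementary bound
$$
\log x\le2\Lambda+x/P^2. \tag{3}
$$

**Lemma 6.** Let $w=w_{\bar q}$ satisfy $\sum_kw(k)\le nP^2$, and let $\Omega=\bar q+\frac12B(w)$. Then
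$$
\frac1{\operatorname{vol}\Omega}\int_\Omega\prod_{k=1}^n\frac{w(k)}{1+|q(k)|^2}\,dq\le e^{O(nK^{11})}.
$$

*Proof.* Fix $q\in\Omega$. Extend $v=1+|q|^2$ to real arguments as a trigonometric polynomial with frequencies $|j|<m$. We first show that
$$
F(w)\le F(v)+O(nK^{11}). \tag{4}
$$

The compression of $v$ to $V^\perp$ involves frequency differences of size less than $n-m$, so it has no aliasing. Replacing $v$ by $v(\cdot+\theta)$ therefore conjugates it by a diagonal unitary, and $F(v(\cdot+\theta))=F(v)$. Average Lemma 5(b) over $\theta\in[0,1)$ and use (2). This reduces (4) to
$$
\int_0^n\log^+\frac{w_q(\lfloor t\rfloor)}{v(t)}\,dt=O(nK^{11}). \tag{5}
$$

By the Fejér–Riesz theorem, $v(t)=|p(\mathrm e(t/n))|^2$, where $p$ has degree less than $m$ and no zeros in the closed unit disc. Put $r=1-1/n$ and $u(t)=\log|p(r\,\mathrm e(t/n))|^2$. Harmonicity and Jensen's inequality give
$$
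u\ge0,\qquad\int_0^nu=\int_0^n\log v=O(n\Lambda).
$$
For $|z|=1<|\omega|$ we have $r|z-\omega|^2\le|rz-\omega|^2$. Hence $\log v\le u+1$.

Each zero $\omega$ of $p$ contributes at most
$$
\frac{8\pi^2}{n^2}\int_0^n\frac{|\omega|\,dt}{|r\,\mathrm e(t/n)-\omega|^2}=\frac{8\pi^2|\omega|}{n(|\omega|^2-r^2)}\le8\pi^2
$$
to $\|u''\|_1$. So $\|u''\|_1=O(n)$. Taylor's formula with step $K^7$ now gives
$$
\|u'\|_1\le2K^{-7}\|u\|_1+K^7\|u''\|_1=O(nK^7).
$$

Let $E$ be the set of $t\in[0,n)$ such that $u(s)-u(t)>K^{10}|s-t|$ for some real $s$. The Hardy–Littlewood maximal inequality, applied to $u'$, gives $|E|=O(n/K^3)$. By (3), $E$ contributes $O(nK^{11})$ to (5).

Off $E$ we have $\log w_q(\lfloor t\rfloor)\le u(t)+1+K^{10}$. There the integrand is at most $K^{10}+(u+1-\log v)$. This function is nonnegative and has integral $n(K^{10}+1)$. This proves (5), and hence (4).

Now partition $\Omega$ according to the integers $\lfloor\log(1+|q(k)|^2)\rfloor$. There are at most $\prod_k(2+\log w(k))\le(2+2\Lambda)^n$ classes. The class of $q$ lies in $B(ev)$. By Lemma 5(a) and (4), it contributes at most
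$$
\exp\Big(\sum\log w-F(v)+O(n)\Big)\le\exp\big(-\tau(1/w)+O(nK^{11})\big)\le e^{O(nK^{11})}\operatorname{vol}\Omega
$$
to the integral. ∎

### 3.3 Stability of singular integrals

We need one result from several complex variables. Let $\mathbb D$ be the unit disc.

**Ohsawa–Takegoshi theorem** ([14], with the constant of [15]). Let $\Omega\subset\mathbb C^d$ be a bounded convex domain, and let $\varphi$ be bounded and plurisubharmonic on $\mathbb D\times\Omega$. There is a holomorphic $f$ on $\mathbb D\times\Omega$ with $f(0,\cdot)=1$ and
$$
\int_{\mathbb D\times\Omega}|f|^2e^{-\varphi}\le\pi\int_\Omega e^{-\varphi(0,z)}dz. \tag{6}
$$

Its use to control singular integrals under perturbation goes back to Demailly and Kollár [16]. We need a version whose loss in the exponent is only linear in the dimension.

**Lemma 7.** Let $\mathcal B$ be the open unit ball of a complex norm on $\mathbb C^d$. Put $\Omega=z_0+\mathcal B$ and $\Omega'=z_0+\frac12\mathcal B$. Let $\varphi\le0$ be bounded and plurisubharmonic on $\mathbb D\times\Omega$. Suppose that $0<\delta\le\rho\le1/64$ and
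$$
\varphi(\zeta,z)\le\varphi(\rho,z)+\kappa\qquad(|\zeta-\rho|<\delta,\ z\in\Omega').
$$
Put
$$
\alpha=\log\Big(\frac{4^{d+1}}{\operatorname{vol}\Omega}\int_\Omega e^{-\varphi(0,z)}dz\Big),\qquad\sigma=\frac{\log\delta}{\log\rho}.
$$
Then
$$
\int_{\Omega'}e^{-\varphi(\rho,z)}dz\le\delta^{-2}e^{\kappa+3\sigma\alpha}\operatorname{vol}\Omega .
$$

*Proof.* Take $f$ from (6). The sub-mean inequality on translates of $\frac12\mathbb D\times\frac12\mathcal B$ gives $|f|^2\le e^\alpha$ on $\frac12\mathbb D\times\Omega'$.

Fix $z\in\Omega'$ and put $g(\zeta)=\alpha-\log|f(\zeta,z)|^2$. Then $g\ge0$ on $\frac12\mathbb D$ and $g(0)=\alpha$. Let $G$ be the Green function of $\frac12\mathbb D$. Removing the Blaschke factors of the zeros $\omega$ with $|\omega|\le4\rho$ gives
$$
g=g_1+2\sum_\omega G(\cdot,\omega),
$$
where $g_1$ is nonnegative and harmonic on $|\zeta|<4\rho$.

Average over the disc $|\zeta-\rho|<\delta$. By Harnack's inequality, the average of $g_1$ is $g_1(\rho)\le\frac53g_1(0)$. Since $G(\zeta,\omega)\le-\log|\zeta-\omega|$, the average of $G(\cdot,\omega)$ is at most $\log(1/\delta)+\frac12$. On the other hand,
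$$G(0,\omega)\ge\log\frac1{8\rho}\ge\frac12\log\frac1\rho .$$
So every summand has average at most $3\sigma$ times its value at $0$. Hence the average of $g$ is at most $3\sigma\alpha$.

By Jensen's inequality, the average of $|f(\cdot,z)|^2$ is at least $e^{\alpha-3\sigma\alpha}$. Thus the left side of (6) is at least
$$\pi\delta^2e^{\alpha-3\sigma\alpha-\kappa}\int_{\Omega'}e^{-\varphi(\rho,z)}dz.$$
The right side is at most $\pi e^\alpha\operatorname{vol}\Omega$. ∎

### 3.4 The volume of approximate relations

Let $V_a$, $a\in\mathcal A$, be band spaces, and let $\mathcal V=\prod_aV_a$. We identify an array of gains $Q=(q_a)$ with the $Mn\times Mn$ matrix given by
$$
(Qx)_{k,r}=\sum_{(s,\ell):\,(r,s,\ell)\in\mathcal A}q_{(r,s,\ell)}(k)\,x_{k-\ell,s},\qquad x_k=0\text{ for }k\le0 .
$$
The symbol $\|Q\|$ denotes the Euclidean norm of the array.

**Proposition 8.** Given $\bar q_a\in V_a$, put
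$$
w_a=w_{\bar q_a},\qquad w=\max_aw_a,\qquad S=\frac1n\sum_kw(k),\qquad\Omega'=\prod_a\big(\bar q_a+\tfrac14B(w_a)\big).
$$
Then
$$
\log\int_{\Omega'}\frac{dQ}{\det(I+Q^*Q)}\le-D\,\tau(1/w)-\sum\log w+O(nK^{13})+\frac{nS}P .
$$

*Proof.* Let $\Omega=\prod_a(\bar q_a+\frac12B(w_a))$. By Lemma 5(a),
$$\log\operatorname{vol}\Omega\le-D\tau(1/w)+O(n).$$
If $S>P^2$, then $\sum\log w\le n\log S\le nS/P$, and it suffices to bound the integrand by $1$. So assume $S\le P^2$.

**Step 1: make one tap dominant in each window.** Choose disjoint windows $W\subset\{1,\dots,n\}$ of $K$ consecutive times. Each is to be preceded by $L$ uncovered times, with $O(n/K)$ uncovered times in all.

For a window with first time $k_W$, put $c_a=\frac12\log w_a(k_W)$. Fix the antenna pair $(r,s)$ of an index maximizing $c_a$. Write $c_\ell$ and $q_\ell$ for the quantities indexed by $(r,s,\ell)\in\mathcal A$.

There is a $\theta\in[0,L^2K^{12}]$ for which the numbers $c_\ell+\ell\theta$ are pairwise at least $K^{12}$ apart. Indeed, each pair excludes an interval of length at most $2K^{12}$. Let $\ell_W$ give the largest of these numbers, and let $a_W=(r,s,\ell_W)$. Then
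$$
c_\ell+(\ell-\ell_W)\theta+K^{12}\le c_{\ell_W}\quad(\ell\ne\ell_W),\qquad c_{\ell_W}\ge\max_ac_a-L^3K^{12}. \tag{7}
$$
Each $\log w_a$ varies by at most $K^{11}$ on a window. Using (3) for the uncovered times, we obtain
$$
b:=\sum_W\sum_{k\in W}\log w_{a_W}(k)\ \ge\ \sum\log w-O(nK^{13}). \tag{8}
$$

**Step 2: deform the other taps to zero.** Put $\rho=e^{-K^{12}}$ and $\delta=P^{-2}$. Let $Q_W(\zeta)$ be the banded matrix with rows $k\in W$ and columns $k_W-L<j<k_W+K$ whose entry at $(k,k-\ell)$ is
$$
q_\ell(k)\quad\text{if }\ell=\ell_W,\qquad\frac\zeta\rho\,e^{(\ell-\ell_W)\theta}q_\ell(k)\quad\text{otherwise}.
$$
Define
$$
\varphi(\zeta,Q)=\sum_W\log\det\big(I+Q_W(\zeta)Q_W(\zeta)^*\big).
$$
Each determinant is a sum of squared moduli of holomorphic minors, so $\varphi$ is plurisubharmonic. It has four further properties.

(i) *$\varphi(\rho,Q)\le\log\det(I+Q^*Q)+O(nK^{13})$.*

The matrix $Q_W(\rho)$ arises from a submatrix of $Q$ by multiplying row $k$ by $e^{\theta(k-k_W)}$ and column $j$ by $e^{-\theta(j-k_W+\ell_W)}$. This multiplies each singular value by at most $e^{O(K^{13})}$. Because of the gaps between windows, the direct sum of these submatrices is itself a submatrix of $Q$. Passing to a submatrix cannot increase singular values.

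(ii) *$\varphi\le b+O(nK^{11})$ on $\mathbb D\times\Omega$.*

By (7), every entry in row $k$ has modulus at most $\frac32e^{K^{11}}\sqrt{w_{a_W}(k)}$. Apply Hadamard's inequality.

(iii) *$\varphi(\zeta,Q)\le\varphi(\rho,Q)+O(n)$ for $|\zeta-\rho|<\delta$ and $Q\in\Omega$.*

The entry bound in (ii) also holds for $\partial_\zeta Q_W$. Hence
$$\sum_W\|Q_W(\zeta)-Q_W(\rho)\|_F^2=O(\delta^2e^{2K^{11}}nP^2)=O(n).$$
For matrices $A,E$ with $K$ rows, the inequality $(A+E)(A+E)^*\preceq2AA^*+2EE^*$ gives
$$\log\det(I+(A+E)(A+E)^*)\le\log\det(I+AA^*)+K\log2+2\|E\|_F^2 .$$
Sum this over the windows.

(iv) *The average of $e^{b-\varphi(0,\cdot)}$ over $\Omega$ is at most $e^{O(nK^{11})}$.*

This function equals
$$\prod_W\prod_{k\in W}\frac{w_{a_W}(k)}{1+|q_{a_W}(k)|^2}.$$
Its average factors over $a$. Apply Lemma 6 to each $a$, noting that the missing factors are at least $4/9$ by (2).

**Step 3.** Apply Lemma 7 to $\varphi$ minus the upper bound in (ii). We have $d=Dm\le n$, $\kappa=O(n)$, $\alpha=O(nK^{11})$ and $\sigma\le2K^2$. Therefore
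$$
\int_{\Omega'}e^{-\varphi(\rho,Q)}dQ\le e^{-b+O(nK^{13})}\operatorname{vol}\Omega .
$$
Combine this with (i), (8) and the bound on $\operatorname{vol}\Omega$. ∎

## 4. The converse in Theorem 1

Fix $P$, and let $n=2Dm$ be large. Let $X$ be any input with $\mathbb E\|X\|^2\le n$. In particular, $X$ is small.

**Step 1: the posterior difference.** Add one endpoint to the arc of $H_a$, and let $V_a$ be spanned by the $m$ characters with $j/n$ in this half-open arc. Let $\Pi$ be the orthogonal projection onto $\mathcal V$.

For a pure tone in the open arc, the fraction of its energy outside $V_a$ tends to zero as $n\to\infty$. Dominated convergence gives $\mathbb E\|H-\Pi H\|^2=o(n)$. So $\sqrt P(H-\Pi H)$ is small once $n\ge n_0(P)$.

Put $U=\sqrt P\,\Pi H+N$, where $N$ is an independent standard Gaussian vector in $\mathcal V$. Then
$$
Y-UX=Z+(\sqrt PH-U)X\quad\text{is small.}
$$
Completing $N$ by independent noise on $\mathcal V^\perp$ and using Lemma 4(a,b), we get
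$$
h(U)=I(H_1^n;\sqrt PH_1^n+N_1^n)+O(n)=nR(P)+O(n).
$$

Let $U'$ be a conditionally independent copy of $U$ given $(X,Y)$, and put $Q=U-U'$. Then $\mathbb E\|Q\|^2=O(nP)$, and
$$
QX=(Y-U'X)-(Y-UX)\quad\text{is small.}
$$
Moreover, $h(U\mid X,Y)=h(Q\mid X,Y,U')\le h(Q\mid Y)$. Since $U$ is independent of $X$,
$$
h(Y\mid X)=h(U)+h(Y\mid U,X)-h(U\mid X,Y)\ge h(U)+h(Z)-h(Q\mid Y).
$$
It follows that
$$
I(X;Y)\le h(Y,Q)-nR(P)+O(n). \tag{9}
$$
It remains to prove $h(Y,Q)\le Mn\Lambda+O(nK^{13})$.

**Step 2: the entropy of $Q$.** Partition each $V_a$ into classes according to the function $w^\circ=\exp\lfloor\log w_q\rfloor$. A class lies in the closed ball of radius $\sqrt e$ for the norm $\max_k|p(k)|/\sqrt{w^\circ(k)}$. Fix a maximal $\frac14$-separated subset of each class for this norm. By volume comparison, it has $e^{O(n)}$ points.

Let $\Theta$ record, for each $a$, the class of $q_a$ and a nearest point $\bar q_a$ of this subset. Define $w$, $S$ and $\Omega'$ from these points as in Proposition 8. They are functions of $\Theta$, and
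$$
Q\in\Omega',\qquad\mathbb ES=O(P).
$$
A nonnegative integer variable with mean $\mu$ has entropy at most $1+\log(1+\mu)$. Together with Jensen's inequality, this gives $\operatorname{Ent}(\Theta)=O(n\log\Lambda)$.

Gibbs' inequality, conditionally on $\Theta$, and Proposition 8 now yield
$$
h(Q)\le\mathbb E\Big[\log\det(I+Q^*Q)-D\,\tau(1/w)-\sum\log w\Big]+O(nK^{13}). \tag{10}
$$

**Step 3: a coarse description of the channel.** Given $\Theta$, expand each component of $U/\sqrt P$ in an orthonormal eigenbasis of $T(w)$. Let the eigenvalues be $t_i\ge1$. Replace each coordinate $u_i$ by $[\sqrt{t_i}\,u_i]/\sqrt{t_i}$, and call the resulting array $\hat H$. Then
$$
E:=\sqrt w\,\big(U/\sqrt P-\hat H\big)\quad\text{satisfies}\quad\|E\|^2\le Dm ,
$$
and $\mathbb E\|\hat H\|^2=O(n)$.

By (1), each rounded coordinate has conditional entropy at most $\log t_i+\log(1+\mathbb E[|u_i|^2\mid\Theta])+O(1)$. Summing gives
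$$
\operatorname{Ent}(\hat H\mid\Theta)\le D\,\mathbb E\,\tau(w)+O(n). \tag{11}
$$

**Step 4: the entropy of the output.** Let $w$ also denote the corresponding diagonal operator on $\mathbb C^{Mn}$. Then
$$
\sqrt{w/P}\;Y=\sqrt w\,\hat HX+\eta,\qquad\eta=EX+\sqrt{w/P}\,(Y-UX).
$$
The vector $\eta$ is small, because $\mathbb ES=O(P)$.

Put $G=I+Q^*Q$, so that $X=G^{-1}(X+Q^*(QX))$. Thus $\sqrt{w/P}\,Y$ is the image of the small vector $(X,QX,\eta)$ under
$$
\Phi=\big[\sqrt w\hat HG^{-1},\ \ \sqrt w\hat HG^{-1}Q^*,\ \ I\big].
$$
We have
$$
\det\Phi\Phi^*=\det\big(I+\sqrt w\hat HG^{-1}\hat H^*\sqrt w\big)=\frac{\det(G+\hat H^*w\hat H)}{\det G}.
$$

Now $|q_a(k)|^2\le\frac94w(k)$ and $w(k)\le e^{LK^{10}}w(k-\ell)$. Hence the trace of $w^{-1/2}(G+\hat H^*w\hat H)w^{-1/2}$ is at most $O(e^{LK^{10}})(n+\|\hat H\|^2)$. The arithmetic–geometric mean inequality and Jensen's inequality give
$$
\mathbb E\log\det(G+\hat H^*w\hat H)\le M\,\mathbb E\sum\log w+O(nK^{10}).
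$$
Apply Lemma 4(c) and undo the scaling by $\sqrt{w/P}$. The terms $M\sum\log w$ cancel, leaving
$$
h(Y\mid Q,\hat H)\le Mn\Lambda-\mathbb E\log\det(I+Q^*Q)+O(nK^{10}). \tag{12}
$$

**Step 5: adding up.** Since $\Theta$ is a function of $Q$,
$$h(Y,Q)\le h(Q)+\operatorname{Ent}(\hat H\mid\Theta)+h(Y\mid Q,\hat H).$$
By (10)–(12),
$$
h(Y,Q)\le Mn\Lambda+\mathbb E\Big[D\,\tau(w)-D\,\tau(1/w)-\sum\log w\Big]+O(nK^{13}). \tag{13}
$$

Define
$$
w^\sharp(k)=\sum_a\sum_{j\in\mathbb Z}e^{-K^{10}|j|}\big(1+|\bar q_a(k+j)|^2\big).
$$
Then $w^\sharp\ge w$, and $w^\sharp$ has only frequencies of modulus less than $m$. By monotonicity and Lemma 5(c), the bracket in (13) is at most $\sum\log(w^\sharp/w)$.

The terms of $w^\sharp(k)$ with $|j|\le\Lambda$ total at most $D(2\Lambda+1)w(k)$. The remaining terms, summed over $k$, total $O(nS/P)$. So $\mathbb E\sum w^\sharp/w=O(n\Lambda)$. By Jensen's inequality, the expectation in (13) is at most $O(n\log\Lambda)$.

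With (9), this gives
$$
\frac1nI(X;Y)\le M\Lambda-R(P)+O(\Lambda^{13/14})
$$
for all inputs and all large multiples $n$ of $2D$. Theorem 1 is proved. ∎

## 5. Beyond spread 1/2: proof of Theorem 3

The transmitter sends a solution of a linear recursion with bandlimited coefficients. The coefficients carry the message, and the recursion makes part of the channel invisible. We bound the output entropy by the method of Jacobians and Bézout's theorem from [11, 12]. Here the block length grows with $P$, so the Jacobian needs a quantitative lower bound.

Put $J=j-1$. We may assume $J\lambda<1$, since otherwise the bound is trivial. We may also assume $(J+L+1)\lambda>1$. If this fails, then $J<L-1$, and increasing $J$ by one changes the numerator of the bound by $1-2(J+1)\lambda\ge0$.

Fix $\varepsilon>0$ small enough that $\lambda+2\varepsilon<1$ and, with $\lambda'=\lambda-3\varepsilon$,
$$
b:=\frac{1-J\lambda'}{L+1}<\lambda' .
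$$
In this section, put
$$
m=\lfloor\lambda'P^\varepsilon\rfloor,\qquad\beta=\lfloor bP^\varepsilon\rfloor,\qquad n=Jm+(L+1)\beta=P^\varepsilon+O(1).
$$
Thus $\beta\le m$ and $n\log n=O(\varepsilon n\Lambda)$. We take $P$ large in terms of $\varepsilon$. The constants in $O(\varepsilon n\Lambda)$ will not depend on $\varepsilon$.

### 5.1 A basis of time-frequency shifts

Define $(\pi(\ell,\nu)x)_k=\mathrm e(\nu k/n)\,x_{k-\ell}$. For $u=(\ell,\nu)$ and $u'=(\ell',\nu')$, the product $\pi(u)\pi(u')$ is a unimodular multiple of $\pi(u+u')$, and
$$
\pi(u)\pi(u')=\mathrm e\big((\nu\ell'-\nu'\ell)/n\big)\,\pi(u')\pi(u).
$$

Let $\Gamma\subset\mathbb Z^2$ be the lattice generated by $\gamma_1=(J,-\beta)$ and $\gamma_2=(L+1,m)$. Their determinant is $n$, so $\pi(\gamma_1)$ and $\pi(\gamma_2)$ commute. Let $\bar x\in\ell^2(\mathbb Z_n)$ be a common unit eigenvector, and put $e_u=\pi(u)\bar x$.

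If $u-u'\in\Gamma$, then $e_u$ is a unimodular multiple of $e_{u'}$. Otherwise the commutation relation shows that they are common eigenvectors with different pairs of eigenvalues, so they are orthogonal.

Using integer intervals, define
$$
\mathcal F=\big([-J-1,L-1]\times[0,\beta-1]\big)\cup\big([L-J,L-1]\times[\beta,m-1]\big).
$$
Its $n$ points are distinct modulo $\Gamma$. To see this, suppose that $u,u'\in\mathcal F$ and $u-u'=p\gamma_1+q\gamma_2\ne0$. By symmetry there are two cases.

- If $q\ge1$, the second coordinate forces $p\ge1$. The first coordinate is then at least $J+L+1$, which is impossible.
- If $q=0$ and $p\ge1$, then $u'$ lies in the second rectangle. So $u$ has first coordinate at least $L$, which is impossible.

Hence $(e_u)_{u\in\mathcal F}$ is an orthonormal basis. Put
$$
\mathcal F_0=\{(\ell,\nu)\in\mathcal F:\ell\ge0\},\qquad\mathcal T=[-J,0]\times[0,\beta-1],\qquad\bar H=\pi(J-1,0)+\pi(L-1,m).
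$$
For $u=(-i,\nu)\in\mathcal T$, the vector $\bar He_u$ is a combination of two basis vectors with unimodular coefficients. Their indices are:

- $(J-1-i,\nu)\in\mathcal F_0$ and $(-2-i,\nu)$, if $i<J$;
- $(L-1,m+\nu-\beta)\in\mathcal F_0$ and $(-1,\nu)$, if $i=J$.

The second indices run bijectively through $\mathcal F\setminus\mathcal F_0$. Therefore the $n\times n$ matrix
$$
\big[(e_u)_{u\in\mathcal F_0},\ (\bar He_u)_{u\in\mathcal T}\big] \tag{14}
$$
is block triangular in this basis, with unitary diagonal blocks. Its determinant has modulus $1$, and its inverse has norm $O(\sqrt n)$.

### 5.2 The input

Choose $|c|=1$ so that $\bar Q=\pi(0,\beta)-c\,\pi(J,0)$ annihilates $\bar x$. Then $\bar Qe_u=c_ue_{u+(J,0)}$ with $|c_u|\le2$. For $t\in\mathbb C^{\mathcal T}$ with $\|t\|_\infty\le n^{-3}$, put
$$
Q(t)=\bar Q-\sum_{u\in\mathcal T}t_uc_u\,\pi(u+(J,0)).
$$
Define $x(t)$ to equal $\bar x+\sum_ut_ue_u$ at times $k<-L$, and to solve the recursion
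$$
(Q(t)x)_k=0\qquad(-L\le k<n). \tag{15}
$$

In (15), the coefficient of $x_k$ has modulus at least $1-2n^{-2}$. The other coefficients have total modulus at most $1+2n^{-2}$. So $x(t)$ is holomorphic in $t$, and $|x_k(t)|\le2$. By uniqueness for (15) and for its linearization,
$$
x(0)=\bar x,\qquad\partial_ux(0)=e_u .
$$

Let $t$ be uniform on the polydisc $\|t\|_\infty\le n^{-12}$. By Cauchy's estimates, the first and second derivatives of each $x_k$ there are $O(n^3)$ and $O(n^6)$. So the following matrix, with rows $0\le k<n$, differs from (14) by $O(n^{-4})$ in operator norm. Consequently,
$$
\Big|\det\big[(\pi(u)x(t))_{u\in\mathcal F_0},\ (\bar H\partial_ux(t))_{u\in\mathcal T}\big]\Big|\ge\tfrac12. \tag{16}
$$

Transmit independent copies of the block $(x_k(t))_{-L<k<n}$. The amplitude bound $2$ only rescales the power by a constant. From each block, keep the outputs at times $\mathcal I=[\varepsilon n,(1-\varepsilon)n]$. Since the input blocks are independent and the fading is stationary, the information rate is at least $I(t;Y_{\mathcal I})/(n+L-1)$.

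### 5.3 Comparison with trigonometric fading

Demodulate the output so that the Doppler interval is $[-\varepsilon,\lambda-\varepsilon]$. Let $\Sigma_\ell$ be the covariance of the $\ell$th gain on $\mathcal I$.

Let $\Sigma^\pm$ be the covariances on $\mathcal I$ of $\sum_\nu g_\nu\mathrm e(\nu k/n)$, with i.i.d. standard Gaussian $g_\nu$. The sum is over $0\le\nu\le m$ for $\Sigma^-$, and over $-2\varepsilon n\le\nu\le\lambda n$ for $\Sigma^+$. We claim that
$$
n^{-4}\Sigma^--P^{-1}I\ \preceq\ \Sigma_\ell\ \preceq\ n^2\Sigma^++P^{-1}I. \tag{17}
$$

Take a smooth function $0\le\psi\le1$ with compact support in $(0,1)$ that equals $1$ on $[\varepsilon,1-\varepsilon]$. Put $\Psi(\theta)=\sum_k\psi(k/n)\mathrm e(-\theta k)$. Then $|\Psi|\le n$. At distance at least $\varepsilon$ from the integers, $\Psi$ is smaller than every power of $1/n$, and hence than every power of $1/P$.

For a vector $z$ supported on $\mathcal I$, its Fourier transform satisfies
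$$
\hat z(\theta)=\int_0^1\Psi(\theta-\theta')\hat z(\theta')\,d\theta'=\frac1n\sum_{\nu\bmod n}\Psi(\theta-\nu/n)\,\hat z(\nu/n).
$$
Up to errors $P^{-2}\|z\|^2$, these two identities give the following bounds.

- For $0\le\nu\le m$, the value $|\hat z(\nu/n)|^2$ is at most $2n^2$ times the integral of $|\hat z|^2$ over the Doppler interval.
- For $\theta$ in the Doppler interval, $|\hat z(\theta)|^2\le2n\,z^*\Sigma^+z$.

The spectral densities are integrable and bounded below on the Doppler interval, so (17) follows.

### 5.4 The conditional entropy

Apart from $\pi(0,\beta)$, every term of $Q(t)$ has its index in $[0,J]\times[0,\beta-1]$. By (15), we have $\pi(\ell,\nu)Q(t)x(t)=0$ on $\mathcal I$ for $0\le\ell\le L-1-J$. This expresses $\pi(\ell,\nu+\beta)x(t)$ through shifts with delay in $[0,L-1]$ and frequency in $[\nu,\nu+\beta-1]$.

By induction on the frequency, only the $\beta$ lowest frequencies are needed for each of these $L-J$ delays. Hence the vectors $\pi(\ell,\nu)x(t)$, with $0\le\ell<L$ and $-2\varepsilon n\le\nu\le\lambda n$, span a space on $\mathcal I$ of dimension at most
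$$Jm+(L-J)\beta+O(\varepsilon n).$$
Given $t$, the output is Gaussian. The upper bound in (17) therefore gives
$$
h(Y_{\mathcal I}\mid t)\le\big(Jm+(L-J)\beta\big)\Lambda+O(\varepsilon n\Lambda). \tag{18}
$$

### 5.5 The output entropy

Add independent white Gaussian noise of variance $1/P$ to every gain. This changes the output by a small vector. By (17), the modified channel has, on $\mathcal I$, the law of $n^{-2}G+H'$. Here
$$
G=\sum_{u\in[0,L-1]\times[0,m]}G_u\,\pi(u)
$$
has i.i.d. standard Gaussian coefficients, and $H'$ is an independent Gaussian array. Set $H'=0$ off $\mathcal I$, and put
$$y=(n^{-2}G+H')x(t)\qquad\text{on }0\le k<n.$$

By (1), the rounded coordinates of $\sqrt P\,y$ outside $\mathcal I$ have entropy $O(\varepsilon n\Lambda)$. Lemma 4(a,b) then gives
$$
h(Y_{\mathcal I})\ge\operatorname{Ent}([\sqrt P\,y])-O(\varepsilon n\Lambda)\ge n\Lambda+h(y)-O(\varepsilon n\Lambda). \tag{19}
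$$

Condition on $H'$ and on the $G_u$ with $u\notin\mathcal F_0$. Then $y$ is a holomorphic function of the $n$ variables $\xi=((G_u)_{u\in\mathcal F_0},t)$, and $h(\xi)\ge-O(n\log n)$. Let $\mathcal J$ be its Jacobian determinant.

Write $G=g\bar H/\sqrt2+G^\perp$, where $g$ is a standard Gaussian independent of $G^\perp$. As a polynomial in $g$, $\mathcal J$ has degree $|\mathcal T|$. By (16), its leading coefficient has modulus at least $\frac12n^{-2n}2^{-n/2}$. For every $\omega\in\mathbb C$ we have $\mathbb E\log|g-\omega|^2\ge\mathbb E\log|g|^2>-1$. Factoring the polynomial gives
$$
\mathbb E\log|\mathcal J|^2\ge-O(n\log n).
$$

Given $y$, the unknowns $\xi$ and $(x_k)_{-L\le k<n}$ satisfy $2n+L$ polynomial equations of degree at most two, namely (15) and the definition of $y$. Preimages with $\mathcal J\ne0$ give isolated solutions. By Bézout's theorem there are at most $2^{2n+L}$ of them. The change-of-variables formula for a finite-to-one map now gives
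$$
h(y)\ge h(\xi)+\mathbb E\log|\mathcal J|^2-(2n+L)\log2\ge-O(n\log n).
$$

Combining this with (18) and (19), and using $n-Jm-(L-J)\beta=(J+1)\beta$, we obtain
$$
I(t;Y_{\mathcal I})\ge(J+1)\beta\Lambda-O(\varepsilon n\Lambda).
$$
Divide by $(n+L-1)\Lambda$, let $P\to\infty$, and then let $\varepsilon\to0$. The resulting bound is $(J+1)(1-J\lambda)/(L+1)$. Theorem 3 is proved. ∎
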